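\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\Hd}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for dislocation motion]{Sharp thresholds for the motion of curved dislocations in three-dimensional simplified elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

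\begin{abstract}
The $L^2$-gradient flow of a dislocation loop in simplified elasticity with core radius $\eps$ is known to converge to curve shortening flow, provided that its solutions exist and are uniformly regular. It is shown that this flow is backward parabolic. It has no solution for any non-analytic initial curve, nor for a generic entire one. If a core energy $E$ per unit length is added, then existence and convergence hold for all $C^{2,\alpha}$-loops if and only if $E>|b|^2/8\pi$, where $b$ is the Burgers vector.

Without a core energy, the flow with an $H^1$-type dissipation of vanishing weight $\delta$ is shown to converge up to the first singularity or contact if $\delta|\log\eps|^2\to\infty$. If $\delta|\log\eps|^2\to d<\infty$, convergence is limited to the time $8\pi\alpha d/|b|^2$, and this time is sharp. The proofs rest on an expansion of the Peach-Koehler force that is valid at all wavelengths.
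\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dislocations are line defects in the lattice of a crystal, and their motion allows the crystal to deform plastically. Linear elasticity assigns infinite energy to such a line, so continuum models are regularized at a small length $\eps$. After division by $|\log\eps|$, the energy converges to a line tension \cite{CGO}, and one expects the lines to move by curvature. Expansions of the self-force go back to \cite{GB}; see \cite{vM} for error bounds for planar loops. Convergence of the dynamics is known for loops in a slip plane, where comparison principles are available \cite{DFM,DKP,PV}. For space curves and fixed $\eps$, existence was proved in \cite{Hudson} for a mollified energy and an $H^1$-type dissipation.

The work closest to ours is that of Fonseca, Ginster and Wojtowytsch \cite{FGW}. They measure the strain by its full $L^2$-norm outside the $\eps$-tube around a loop $\gamma$ with Burgers vector $b$. Let $F^\eps$ be the resulting Peach-Koehler force, divided by $|\log\eps|$, and let $H$ be the curvature vector. They prove that for $C^{2,\alpha}$-curves the remainder $R^\eps=F^\eps-\frac{|b|^2}{4\pi}H$ is small in $L^\infty$ and bounded in $C^{0,\alpha}$ \cite[Theorem 4.7]{FGW}. They deduce that the $L^2$-gradient flow converges to curve shortening flow, \emph{assuming} existence and uniform regularity \cite[Theorem 5.1]{FGW}. For an $H^1$-type dissipation of fixed weight $\delta$ they pass to the limit on a time interval of length proportional to $\delta$ \cite[Corollary 5.5]{FGW}. They leave open whether $R^\eps$ is small in $C^{0,\alpha}$, whether the $L^2$-flow exists, and whether $\delta$ can be sent to zero.

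In this article we answer these three questions. Our starting point is the expansion (Theorem \ref{thm:force})
\[
|\log\eps|\,F^\eps=\frac{|b|^2}{4\pi}\Big(M_\eps-\frac12\Big)H+\rho,
\]
where $\rho$ is a uniformly controlled error and $M_\eps$ is an explicit Fourier multiplier. Its symbol is close to $|\log\eps|$ at low frequencies and tends to zero at high ones. Thus the line tension is \emph{negative} at wavelengths far below $\eps$. It follows that $R^\eps=O(|\log\eps|^{-1})$ in $C^{0,a}$ for every $a<\alpha$, and that $R^\eps\to0$ in $C^{0,\alpha}$ exactly if $H$ is in the little H\"older space (Corollary \ref{cor:remainder}).

For the dynamics we allow a core energy $E\in\R$ per unit length and study
\begin{equation}\label{eq:flow}
(1-\delta\Delta_\Gamma)\,\partial_t\Gamma=G:=F^\eps+\frac{E}{|\log\eps|}H,\qquad \Gamma(0)=\gamma_0\in C^{2,\alpha},\quad 0<\alpha<1.
\end{equation}
The flows of \cite{FGW} are those with $E=0$. Let $T_*$ be the first time at which the curve shortening flow of $\gamma_0$ becomes singular, touches itself or reaches the boundary of the crystal. We prove the following (Theorems \ref{thm:L2} and \ref{thm:H1}).
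\begin{itemize}
\item For $\delta=E=0$ there is no solution on any time interval unless $\gamma_0$ is real analytic, and there is none for a generic entire curve. So the hypothesis of \cite[Theorem 5.1]{FGW} cannot be removed, and it fails for every non-analytic curve.
\item For $\delta=0$, solutions exist and converge on $[0,T_*)$ for all $\gamma_0$ if and only if $E>|b|^2/8\pi$. The error is then $O(|\log\eps|^{-1})$.
\item For $E=0$, $0<\delta\to0$ and $\delta|\log\eps|^2\to d\in[0,\infty]$, solutions exist and converge to curve shortening flow up to the smaller of $T_*$ and $8\pi\alpha d/|b|^2$. Beyond the latter time, convergence in $C^2$ fails in general.
\end{itemize}
The last item recovers curve shortening flow from the unmodified energy of \cite{FGW}, with no a priori assumption on the solutions.

The expansion is proved by extending the force holomorphically in the curve and linearizing at the tangent line. The dynamics are then controlled by a differential inequality for narrow frequency blocks of the curvature, with a H\"older exponent that decreases in time. Several ingredients come from elsewhere. Comparing the curve with its translates is taken from \cite{FGW}, where a toy model also points to backward diffusion as a possible obstruction. Short-wave instabilities of cut-off models are familiar for vortex filaments \cite{Saffman} and in slender body theory, where Bessel symbols of the straight filament serve as principal parts; see \cite{Ohm} and its references. Constant speed parametrizations are used for other logarithmic curve evolutions in \cite{Ohm,PJMW}. We also use estimates with loss of regularity \cite[Chapter 3]{BCD}, Angenent's parameter trick \cite{Angenent} and Dirichlet quotients \cite{BT}.

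Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:energy} gives a formula for the force. We expand it in Section \ref{sec:asymptotics}, treat the evolution in Section \ref{sec:evolution}, and list what remains open in Section \ref{sec:discussion}.

\section{Notations and Preliminaries}\label{sec:prelim}

{\bf Normalization.} The crystal $\Omega\subset\R^3$ is a bounded, simply connected Lipschitz domain, and $\ell:=|\log\eps|$. The energy is quadratic in $b$. After rescaling time and $E$ we may and do assume that $|b|^2=4\pi$. The critical core energy is then $\frac12$, and the limit flow has velocity $H$.

{\bf Curves.} Curves are regular embeddings of $\T=\R/\mathbb Z$ into $\Omega$. We write $L$ for the length, $\tau$ for the unit tangent and $P=I-\tau\otimes\tau$. A prime is the derivative in the parameter $s$, and $\partial$ is the derivative in arclength. The integral over the unit circle in a normal plane is written $\oint\cdots\dd\nu$. We call $\eps$ \emph{admissible} if it is smaller than the embeddedness radius of $\gamma$ and than $\dist(\gamma,\partial\Omega)$. The boundary of the tube $B_\eps(\gamma)$ is then parametrized by $y+\eps\nu$ with $y\in\gamma$, and its area element is $\eps(1-\eps H\cdot\nu)\dd\nu\dd\Hd^1$ \cite[Appendix A]{FGW}.

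For $K>1$, let $\K$ be the set of $C^2$-curves of constant speed with
\[
\|\gamma\|_{C^2}\le K,\qquad \dist(\gamma,\partial\Omega)\ge\tfrac1K,\qquad |\gamma(s)-\gamma(s')|\ge\tfrac1K|s-s'|\quad\text{for }|s-s'|\le\tfrac12 .
\]
All small $\eps$ are admissible for all curves in $\K$. Constants $c,C>0$ may depend on $K$, $\Omega$, $E$ and H\"older exponents, but not on $\eps$ or $\delta$ unless stated. The supremum norm is $\|\cdot\|$, the modulus of continuity of $u$ is $\omega_u$, and $\omega:=\omega_H$. On $\K$ the function $H$ has mean zero and $\|H\|\ge2\pi/L$. By subadditivity,
\begin{equation}\label{eq:omega}
\omega(r)\ge cr\qquad\text{for }0\le r\le1 .
\end{equation}

{\bf Frequency blocks.} Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$, and let $0<\theta\le1$. Set $\xi_j:=e^{\theta j}$, and let $\Delta_j$ be the Fourier multiplier with symbol $\chi(\theta^{-1}\log|\xi|-j)$, where $\xi\in2\pi\mathbb Z$. Then $\sum_{j\ge0}\Delta_j$ is the identity on functions of mean zero. As in the dyadic case \cite[Chapter 2]{BCD}, with constants depending on $\theta$,
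\begin{equation}\label{eq:LP}
\begin{gathered}
\|\Delta_ju\|\le C\omega_u(1/\xi_j),\qquad \|\Delta_ju'\|\le C\xi_j\|u\|,\\
\omega_u(r)\le C\sum_{j\ge0}\min(1,r\xi_j)\|\Delta_ju\| .
\end{gathered}
\end{equation}
In particular $\sup_j\xi_j^a\|\Delta_ju\|$ is equivalent to the $C^{0,a}$-seminorm for $0<a<1$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:blocks}
{\rm(a)} Let $m$ be an even symbol with $|\xi m'(\xi)|\le m_0$ for $|\log(\xi/\xi_j)|\le2\theta$. Then, with $C$ independent of $\theta$,
\[
\|(m(D)-m(\xi_j))\Delta_ju\|\le C\theta m_0\|\Delta_ju\| .
\]
{\rm(b)} If $z\in C^1$ and $u\in C^0$, then $\|\Delta_j(zu')-z\Delta_ju'\|\le C_\theta\|z'\|\,\omega_u(1/\xi_j)$.
\end{lemma}

{\bf Maximal regularity.} For $0<a<1$, let $h^a$ and $h^{2,a}$ be the closures of $C^\infty(\T)$ in $C^{0,a}$ and $C^{2,a}$. Put $\mathbb E:=C^0([0,T];h^{2,a})\cap C^1([0,T];h^a)$. We use the following consequence of the theorem of Da Prato and Grisvard \cite{DPG,Angenent}. Suppose that $\A\in C^0([0,T];C^1)$ is symmetric and positive definite, and that $\mathcal B(t):C^2\to h^a$ is a continuous family of bounded operators. Then
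\begin{equation}\label{eq:MR}
u\mapsto(\partial_tu-\A u''-\mathcal Bu,\ u(0))
\end{equation}
is an isomorphism from $\mathbb E$ onto $C^0([0,T];h^a)\times h^{2,a}$.

\section{Elastic energy and Peach-Koehler force}\label{sec:energy}

The singular strain of $\gamma$ is $b\otimes S$, where
\[
S(x)=\int_\gamma k(x-y)\wedge\tau_y\dd\Hd^1_y,\qquad k(x)=-\frac{x}{4\pi|x|^3}.
\]
The effective energy of \cite{FGW} is
\[
\mathcal E_\eps(\gamma)=|b|^2\bigg[\frac12\int_{\Omega\setminus B_\eps(\gamma)}|S|^2\dd x+\min_{u\in H^1(\Omega)}\Big(\frac12\int_\Omega|\nabla u|^2\dd x+\int_{\partial\Omega}u\,S\cdot\nu\dd\Hd^2\Big)\bigg].
\]
The force $F^\eps$ is the negative $L^2(\gamma)$-gradient of $\mathcal E_\eps/\ell$. The following formula is a variant of \cite[Proposition 3.10]{FGW} in which the influence of $\partial\Omega$ is separated from $\eps$.

\begin{proposition}\label{prop:formula}
There is a real analytic matrix kernel $\mathcal W$ on $\Omega\times\Omega$ such that, for $\gamma\in C^2$ and admissible $\eps$,
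\begin{equation}\label{eq:formula}
\begin{split}
\ell F^\eps(y)={}&2\pi\eps\oint|S(y+\eps\nu)|^2(1-\eps H_y\cdot\nu)\,\nu\dd\nu\\
&-4\pi\int_{\partial B_\eps(\gamma)}(S\cdot\nu)(x)\,k(x-y)\wedge\tau_y\dd\Hd^2_x\\
&+\tau_y\wedge\int_\gamma\mathcal W(y,y')\tau_{y'}\dd\Hd^1_{y'} .
\end{split}
\end{equation}
In particular $F^\eps\perp\tau$.
\end{proposition}

\begin{proof}
The minimum in $\mathcal E_\eps$ equals $-\frac12\int_\Omega|\nabla u|^2$, where the minimizer $u$ depends linearly and boundedly on $S\cdot\nu\in L^2(\partial\Omega)$. Hence
\[
\mathcal E_\eps(\gamma)=2\pi\int_{\R^3\setminus B_\eps(\gamma)}|S|^2\dd x-2\pi\Big\|\int_\gamma\Xi(y)\tau_y\dd\Hd^1_y\Big\|^2_{L^2(\R^3\setminus\Omega)\times L^2(\Omega)}
\]
with an operator $\Xi(y)$ that is real analytic in $y\in\Omega$. A line integral $\int_\gamma Y\cdot\tau$ has $L^2$-gradient $\tau\wedge\operatorname{curl}Y$. So the second summand produces the last term of \eqref{eq:formula}.

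Now vary $\gamma$ in a direction $\varphi$. The matrix $Dk$ is symmetric and trace-free, so $(Dk\,v)\wedge v'+v\wedge(Dk\,v')=-Dk\,(v\wedge v')$ for all vectors $v,v'$. After an integration by parts this gives, as in \cite[Proposition 3.9]{FGW},
\begin{equation}\label{eq:Sdot}
\dot S=-\nabla w,\qquad w(x)=\int_\gamma\big(k(x-y)\wedge\tau_y\big)\cdot\varphi(y)\dd\Hd^1_y .
\end{equation}
The boundary of the tube moves with normal velocity $\varphi\cdot\nu$, and $\operatorname{div}S=0$. The variation of the first summand is therefore
\[
\int_{\partial B_\eps(\gamma)}\big(-2\pi|S|^2\varphi\cdot\nu+4\pi\,w\,S\cdot\nu\big)\dd\Hd^2 .
\]
Inserting the area element and using Fubini's theorem proves the claim.
\end{proof}

\begin{remark}\label{rem:structure}
For fixed $\eps$, formula \eqref{eq:formula} says that
\begin{equation}\label{eq:A}
\ell G=(EP-A)H+f,\qquad A:=2\pi\eps^2\oint|S(y+\eps\nu)|^2\,\nu\otimes\nu\dd\nu .
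\end{equation}
All arguments of $k$ have length at least $\eps$. So $A$ and $f$ are real analytic functions of $(y,\tau,\gamma)\in\R^3\times S^2\times C^2$, evaluated at $y=\gamma(s)$ and $\tau=\tau(s)$. The force is thus of second order, contrary to \cite[Remark 4.10]{FGW}: curvature enters through the area element.
\end{remark}

\section{Asymptotic expansions}\label{sec:asymptotics}

\subsection{The singular strain}

We first determine the sign of the leading coefficient in \eqref{eq:A}.

\begin{lemma}\label{lem:A}
For every admissible $\eps$, the matrix $A$ is positive definite on the normal plane. Uniformly on $\K$ we have $A=\frac12P+O(\eps\ell)$. If $\gamma\in C^3$, then
\[
A=\Big(\frac12+\frac{\eps^2\ell^2}{8}|H|^2\Big)P+O(\eps^2\ell).
\]
\end{lemma}

\begin{proof}
The field $S$ has circulation one around the circle $y+\eps\nu$. It is therefore non-zero on an arc, which gives the first claim.

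Parametrize by arclength with $y=\gamma(0)=0$, and write $S(\eps\nu)=\frac{\tau\wedge\nu}{2\pi\eps}+S_1(\nu)$. The first summand is the field of the tangent line. For $x\perp\tau$ and $|s|\le s_0$, with $s_0$ small, put
\[
I(x,s):=k(x-\gamma(s))\wedge\gamma'(s)-k(x-s\tau)\wedge\tau .
\]
Then $S_1(\nu)=\int_{-s_0}^{s_0}I(\eps\nu,s)\dd s$, up to a function of $x=\eps\nu$ that is bounded together with its gradient. Since $|I|\le C(|x|+|s|)^{-1}$, we get $S_1=O(\ell)$ and the second claim.

If $\gamma\in C^3$, Taylor's formula gives $I=I_1+I_2$ with
\begin{gather*}
I_1=s\,k(x-s\tau)\wedge H-\tfrac{s^2}{2}\big(Dk(x-s\tau)H\big)\wedge\tau,\\
|I_2|\le C,\qquad |\nabla_xI_2|\le Cs^2(|x|+|s|)^{-3}.
\end{gather*}
We have $I_1(\eps\nu,s)=\frac{\tau\wedge H}{8\pi|s|}+O(\eps s^{-2})$ for $|s|\ge\eps$, so $S_1=\frac{\ell}{4\pi}\tau\wedge H+O(1)$. Moreover $I_1$ is even in $(x,s)$, and $|I_2(\eps\nu,s)-I_2(-\eps\nu,s)|\le C\min(1,\eps/|s|)$. Hence the part of $S_1$ that is odd in $\nu$ is $O(\eps\ell)$. Only this part contributes to the first integral in
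\[
A=\tfrac12P+2\eps\oint\big((\tau\wedge\nu)\cdot S_1\big)\,\nu\otimes\nu\dd\nu+2\pi\eps^2\oint|S_1|^2\,\nu\otimes\nu\dd\nu,
\]
and the last claim follows.
\end{proof}

\subsection{The Peach-Koehler force}

With the modified Bessel functions $K_0$ and $K_1$, define
\[
M(\kappa):=\kappa K_0(\kappa)K_1(\kappa)+\Big(\frac1\kappa-K_1(\kappa)\Big)^2,\qquad\kappa>0 .
\]
The expansions of $K_0$ and $K_1$ at zero and at infinity show that
\begin{equation}\label{eq:M}
M>0,\qquad M(\infty)=0,\qquad M(\kappa)=\log^+(1/\kappa)+O(1),\qquad|\kappa M'(\kappa)|\le C .
\end{equation}
Let $M_\eps$ be the multiplier with symbol $M(\eps|\xi|/L)$, acting on functions of mean zero.

\begin{theorem}\label{thm:force}
For $\gamma\in\K$ and small $\eps$ we have $\ell F^\eps=(M_\eps-\frac12)H+\rho$, where
\begin{equation}\label{eq:rho}
\|\rho\|\le C,\qquad\omega_\rho(r)\le C\big(r^{1/4}\omega(r)^{3/4}+\eps^{3/4}\omega(r)\big)\quad\text{for }r\le1 .
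\end{equation}
Moreover $\|G\|\le C$ and $\omega_G\le C\omega$.
\end{theorem}

\begin{proof}
{\bf Step 1. Holomorphic extension.} We consider the force at $s=0$, for any regular parametrization. In the first term of \eqref{eq:formula}, write $|S|^2$ as a double integral over parameters $\sigma_1,\sigma_2$. In the second, put $x=\gamma(\sigma_1)+\eps\nu$ and write $S(x)$ as an integral over the parameter $\sigma_1+\sigma_2$. Since $H\cdot\nu=\gamma''\cdot\nu/|\gamma'|^2$, these two terms add up to
\[
\int_Q\Big[\Phi_\sigma(\gamma')+\Psi^1_\sigma(\gamma')\gamma''(0)+\Psi^2_\sigma(\gamma')\gamma''(\sigma_1)\Big]\dd\sigma,\qquad Q=[-\tfrac12,\tfrac12]^2 .
\]
The coefficients depend only on the restriction of $\gamma'$ to $[-|\sigma|,|\sigma|]$, where $|\sigma|=|\sigma_1|+|\sigma_2|$. Each is an integral over a circle of normals and contains two factors $k$. Their arguments have the form
\[
\eps\nu-\int_s^{s\pm\sigma_i}\gamma',\qquad\nu\perp\gamma'(s),\quad i=1,2 .
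\]
For curves in $\K$ and $\sigma\in Q$, such a vector has length at least $\max(\eps,|\sigma_i|/K-\eps)\ge c(\eps+|\sigma_i|)$. The last bound also holds for all $\sigma\in\R^2$ if $\gamma'$ is a constant $\bar p$ with $K^{-1}\le|\bar p|\le K$.

To allow complex $\gamma'$, replace $|v|$ by $\sqrt{v\cdot v}$. Obtain the normals to $\tau$ from the normals $\bar\nu$ to a nearby real unit vector $\bar\tau$ by the rotation
\[
\nu=\bar\nu-\frac{\tau\cdot\bar\nu}{1+\tau\cdot\bar\tau}\,(\tau+\bar\tau).
\]
A perturbation of $\gamma'$ of size $c_0$ changes the arguments of $k$ by at most $Cc_0(\eps+|\sigma_i|)$. So the coefficients extend holomorphically to $C^0$-balls of a fixed radius $c_0$ around both kinds of real data. There they satisfy
\begin{equation}\label{eq:Phi}
|\Phi_\sigma|\le C\eps\,\mathsf w,\qquad|\Psi^i_\sigma|\le C\eps^2\mathsf w,\qquad\mathsf w:=(\eps+|\sigma_1|)^{-2}(\eps+|\sigma_2|)^{-2}.
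\end{equation}

{\bf Step 2. Linearization at the tangent line.} Put $\|h\|_\eps:=\|h\|_{C^{1,3/4}}+\eps^{3/4}\|h''\|$. Let $\gamma$ range over a complex $\|\cdot\|_\eps$-ball of small fixed radius around a curve in $\K$. Set $p:=\gamma'(0)$ and $g:=\gamma'-p$, so that $|g(s)|\le C\min(1,|s|^{3/4})$ on $\R$. For small $|\sigma|$ we apply Cauchy's estimates to $z\mapsto\Phi_\sigma(p+zg)$ and $z\mapsto\Psi^i_\sigma(p+zg)$ on the disc $|z|\le c|\sigma|^{-3/4}$. For the remaining $\sigma$ we bound each term separately by \eqref{eq:Phi}. For all $\sigma\in\R^2$ this gives
\begin{align*}
|1_Q\Phi_\sigma(\gamma')-\Phi_\sigma(p)-D\Phi_\sigma(p)g|&\le C\eps\,\mathsf w\min(1,|\sigma|^{3/2}),\\
|1_Q\Psi^i_\sigma(\gamma')-\Psi^i_\sigma(p)|&\le C\eps^2\mathsf w\,|\sigma|^{3/4}.
\end{align*}
The integrals of the right hand sides over $\R^2$ are $O(1)$ and $O(\eps^{3/4})$.

For a straight line, $S=\frac{\tau\wedge\nu}{2\pi\eps}$ on the tube. Hence
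\[
\int_{\R^2}\Phi_\sigma(p)\dd\sigma=0,\qquad\int_{\R^2}\Psi^1_\sigma(p)\dd\sigma=-\frac{P}{2\,p\cdot p},\qquad\Psi^2_\sigma(p)=0,
\]
first for real $p$ and then by continuation. The last term of \eqref{eq:formula} is holomorphic and bounded. We conclude that
\begin{equation}\label{eq:lin}
\ell F^\eps(0)=\LL_p[g]-\frac{P\gamma''(0)}{2\,p\cdot p}+\tilde\rho(\gamma),\qquad\LL_p[g]:=\int_{\R^2}D\Phi_\sigma(p)g\dd\sigma,
\end{equation}
with $\tilde\rho$ holomorphic and uniformly bounded on the ball. By \eqref{eq:Phi}, every bounded continuous $g$ satisfies
\begin{equation}\label{eq:Lbound}
|\LL_p[g]|\le C\int_0^\infty(\eps+r)^{-2}\sup_{|s|\le r}|g(s)|\dd r .
\end{equation}

{\bf Step 3. The symbol.} Let $p$ be real. By scaling and rotation we may take $p=e_3$ and $\eps=1$. Then $\LL_p[h']$ is the derivative at $z=0$ of the first two terms of \eqref{eq:formula}, without the factors $1-\eps H\cdot\nu$, for the infinite curve $se_3+zh(s)$. It vanishes if $h'$ is constant or parallel to $e_3$, since the curve then remains straight.

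Let $h=ve^{i\kappa s}$ with $v\perp e_3$ and $\kappa>0$. We use cylindrical coordinates $(r,\phi,s)$ and write $h_r=h\cdot e_r$, $h_\phi=h\cdot e_\phi$. Basset's integral for $K_1$ gives
\begin{equation}\label{eq:basset}
\int_\R k(re_r-se_3)\wedge e_3\;e^{\pm i\kappa s}\dd s=\frac{\kappa K_1(\kappa r)}{2\pi}\,e_\phi .
\end{equation}
So \eqref{eq:Sdot} holds with $w=\frac{\kappa}{2\pi}K_1(\kappa r)h_\phi$. The unperturbed field is $S_0=e_\phi/2\pi r$. To first order, a point of the tube is displaced by $h$ plus a multiple of $e_3$, and its normal changes by a multiple of $e_3$. These multiples of $e_3$ affect neither $|S|^2$ nor $S\cdot\nu$. The field at the moving point changes by $(h\cdot\nabla)S_0-\nabla w$, where $(h\cdot\nabla)S_0=-\frac1{2\pi}(h_re_\phi+h_\phi e_r)$ at $r=1$. Using $\kappa K_1'=-\kappa K_0-K_1$, we find the variations
\[
\frac{\mathrm d}{\mathrm dz}|S|^2=-\frac{1-\kappa K_1}{2\pi^2}\,h_r,\qquad
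\frac{\mathrm d}{\mathrm dz}(S\cdot\nu)=\frac{\kappa^2K_0+\kappa K_1-1}{2\pi}\,h_\phi .
\]
At $z=0$ the function $|S|^2$ is constant on the tube and $S\cdot\nu=0$. Also $\oint\nu\dd\nu=0$ for all $z$. With \eqref{eq:basset} we obtain
\[
\LL_p[h']=-(1-\kappa K_1)\,v-\kappa K_1(\kappa^2K_0+\kappa K_1-1)\,v=-\kappa^2M(\kappa)\,v .
\]

{\bf Step 4. Conclusion.} Define the scalar functional $\NN_p[u]:=\frac{p\cdot p}2\sum_i\LL_p[ue_i]\cdot e_i$. It is holomorphic in $p$ and satisfies \eqref{eq:Lbound}. Let $\gamma\in\K$. By Step 3 and the density of trigonometric polynomials,
\[
\LL_p[g]=L^{-2}P\NN_p[g],\qquad L^{-2}\NN_p[g]=(M_\eps H)(0).
\]
Constant speed means that $p\cdot g=-\frac12g\cdot g$. So \eqref{eq:lin} yields $\rho(0)=\hat\rho(\gamma)$, where
\[
\hat\rho(\gamma):=\tilde\rho(\gamma)+\frac{\NN_p[g\cdot g]}{2(p\cdot p)^2}\,p .
\]
By \eqref{eq:Lbound}, $\hat\rho$ is holomorphic and uniformly bounded on the balls of Step 2. Since $\rho(s)=\hat\rho(\gamma(s+\cdot))$, we get $\|\rho\|\le C$, and Cauchy's estimates give
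\[
|\rho(s+r)-\rho(s)|\le C\|\gamma(\cdot+r)-\gamma\|_\eps .
\]
The difference on the right is $O(r)$ in $C^1$, and its second derivative is $O(\omega(r))$. Interpolation and \eqref{eq:omega} give \eqref{eq:rho}. Finally, \eqref{eq:Lbound} shows that $\|M_\eps u\|\le C\ell\|u\|$ for $u$ of mean zero. Together with \eqref{eq:rho} and \eqref{eq:omega}, this proves the bounds on $G$.
\end{proof}

\begin{corollary}\label{cor:remainder}
Let $\gamma\in\K\cap C^{2,\alpha}$ and $R^\eps=F^\eps-H$. Then
\[
\|R^\eps\|_{C^{0,a}}\le C\ell^{-1}\|H\|_{C^{0,\alpha}}\qquad\text{for }0\le a<\alpha .
\]
With $h_\alpha:=\limsup_{r\to0}r^{-\alpha}\omega(r)$ we have
\[
c\,h_\alpha\le\liminf_{\eps\to0}\|R^\eps\|_{C^{0,\alpha}}\le\limsup_{\eps\to0}\|R^\eps\|_{C^{0,\alpha}}\le Ch_\alpha .
\]
\end{corollary}

\begin{proof}
Take $\theta=1$. By \eqref{eq:M}, $M(\eps\xi_j/L)-\ell=-\min(\ell,\log\xi_j)+O(1)$. Theorem \ref{thm:force} and Lemma \ref{lem:blocks}(a) therefore give
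\[
\Delta_jR^\eps=-\min(1,\ell^{-1}\log\xi_j)\,\Delta_jH+O\big(\ell^{-1}\xi_j^{-\alpha}\|H\|_{C^{0,\alpha}}\big).
\]
The mean of $R^\eps$ is $O(\ell^{-1})$, so the first claim follows. Moreover $\sup_j\xi_j^\alpha\|\Delta_jR^\eps\|$ converges to $\limsup_j\xi_j^\alpha\|\Delta_jH\|$, which is comparable to $h_\alpha$ by \eqref{eq:LP}.
\end{proof}

\section{Convergence of the evolution equations}\label{sec:evolution}

Put $V:=(1-\delta\Delta_\Gamma)^{-1}G$. For $\delta>0$, Remark \ref{rem:structure} shows that $\Gamma\mapsto V$ is locally Lipschitz in $C^{2,\alpha}$. So \eqref{eq:flow} has a unique maximal solution among the curves for which $\eps$ is admissible. For $\delta=0$, a \emph{solution} is a family of such curves with
\[
\Gamma\in C^0([0,T];C^{2,a})\cap C^1([0,T];C^0)\ \text{ for some }a>0,\qquad P\partial_t\Gamma=G .
\]
This includes the solutions considered in \cite[Theorem 5.1]{FGW}.

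By mollification in the parameter, such families satisfy
\[
\frac{\mathrm d}{\mathrm dt}\int_0^x|\Gamma'|=\big[\tau\cdot\partial_t\Gamma\big]_0^x-\int_0^xH\cdot\partial_t\Gamma\,|\Gamma'| .
\]
Each solution therefore has a \emph{normalized} parametrization $\gamma$, which has constant speed and satisfies $\int_\T\partial_t\gamma\cdot\gamma'\dd s=0$ and $\gamma(0,0)=\gamma_0(0)$. The same identity shows that
\begin{equation}\label{eq:gauge}
\partial_t\gamma=PV+\partial_s^{-1}(H\cdot V)\,\gamma' ,
\end{equation}
where $\partial_s^{-1}u$ is the primitive of $u-\int_\T u$ with mean zero. Let $\bar\gamma$ be the normalized curve shortening flow of $\gamma_0$, that is, the solution with $V=H$. By standard parabolic theory, $\bar\gamma$ is bounded in $C^{2,\alpha}$ on $[0,T]$ for every $T<T_*$.

\subsection{$L^2$-dissipation}

We call a curve \emph{backward} if $\eps$ is admissible for it and $A-EP$ is positive definite on all its normal planes. By Lemma \ref{lem:A}, $\gamma_0$ is backward in each of the following cases:
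\begin{itemize}
\item $E\le0$ and $\eps$ is admissible;
\item $E<\frac12$ and $\eps$ is small;
\item $E=\frac12$, $\gamma_0\in C^3$ has nowhere vanishing curvature, and $\eps$ is small.
\end{itemize}
Let $X$ be the Fr\'echet space of $1$-periodic entire maps into $\mathbb C^3$ that are real on $\R$. The backward curves in $X$ form an open set $U$.

\begin{theorem}\label{thm:L2}
Let $\delta=0$, and let $\gamma_0\in C^{2,\alpha}$ be embedded in $\Omega$.
\begin{enumerate}
\item Let $E>\frac12$, $T<T_*$ and $0<a<\alpha$. For all small $\eps$ there is a solution of \eqref{eq:flow} on $[0,T]$. It is unique up to reparametrization, and
\[
\sup_{t\le T}\|\gamma(t)-\bar\gamma(t)\|_{C^{2,a}}\le\frac{C}{|\log\eps|}.
\]
\item If $\gamma_0$ is backward and \eqref{eq:flow} has a solution on some interval $[0,T]$ with $T>0$, then $\gamma_0$ is a real analytic curve.
\item For fixed $\eps$ and $E$, the curves in $U$ from which a solution starts form a meagre subset of $U$.
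\end{enumerate}
In particular, the existence statement in {\rm(1)} fails for every $E\le\frac12$, even for $C^\infty$-curves.
\end{theorem}

Existence and the error bound in (1) are proved at the end of Section \ref{sec:H1}. In the rest of the proof $\eps$ is fixed, and constants may depend on it.

\begin{proof}[Proof of uniqueness and of {\rm(2)}, {\rm(3)}]
Let $\iota=1$ in case (1), where $EP-A$ is positive definite on the normal planes by Lemma \ref{lem:A}. Let $\iota=-1$ for backward curves. Since $\gamma'\cdot\gamma''=0$, a normalized solution satisfies
\[
\partial_t\gamma=\G(\gamma):=G+\iota\,\frac{\gamma'\cdot\gamma''}{|\gamma'|^4}\,\gamma'+\partial_s^{-1}(H\cdot G)\,\gamma' .
\]
It lies in $\mathbb E$ if the exponent $a$ is small enough. By Remark \ref{rem:structure}, $\G$ is real analytic from an open subset of $h^{2,a}$ to $h^a$, and it commutes with translations in $s$. Its derivative is $D\G(\gamma)u=\iota\A u''+\mathcal Bu$, where $\mathcal B:C^2\to h^a$ is bounded and
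\[
\A=|\gamma'|^{-2}\big(\iota\ell^{-1}(EP-A)+\tau\otimes\tau\big)
\]
is symmetric and positive definite.

{\bf Uniqueness.} Let $\iota=1$. For a short time after two solutions coincide, their difference solves a homogeneous equation of the type \eqref{eq:MR}, with $D\G$ averaged over the segment joining them. So it vanishes.

{\bf Analyticity.} Let $\iota=-1$, and decrease $T$ so that all $\gamma(t)$ are backward. For $z\in\R$, the function $u_z(t,s):=\gamma(T-t,s+zt)$ solves
\[
\partial_tu+\G(u)-zu'=0,\qquad u(0)=\gamma(T),
\]
and it depends continuously on $z$ in $\mathbb E$. The linearization of this problem at $z=0$ is an isomorphism by \eqref{eq:MR}. By the implicit function theorem, $z\mapsto u_z\in\mathbb E$ is real analytic near $0$. Taking $t=T$ proves (2). Differentiating in $z$ also shows that $\gamma\in C^1([0,T/2];C^n)$ for every $n$.

{\bf Generic non-existence.} Let $U_n\subset U$ consist of the curves whose normalized solution exists on $[0,\frac1n]$ and has norm at most $n$ in $C^1([0,\frac1n];C^3)$. By the previous step, it suffices to show that $U_n$ is nowhere dense. Suppose that it is dense in a neighborhood $U'$ of some $\gamma_*\in U$. Shrink $U'$ and choose $T\le\frac1n$ so small that all these solutions stay in one small $C^2$-ball on $[0,T]$.

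Let $u=\gamma_1-\gamma_2$ be the difference of two of them, and put $\LL:=1-\partial_s\A(\gamma_1)\partial_s$. Then
\[
\partial_tu=\LL u+g,\qquad\|g\|_{L^2}\le C\|u\|_{H^1}.
\]
Indeed, apart from the leading term, $u''$ occurs only in the area element in \eqref{eq:formula} and under $\partial_s^{-1}$. In both places it is integrated against a bounded $C^1$-coefficient, and we integrate by parts. Also $\partial_t\A(\gamma_1)$ is bounded. Hence the quotient $q:=\langle\LL u,u\rangle/\|u\|_{L^2}^2$ satisfies
\begin{gather*}
\dot q\ge\frac{2\|\LL u-qu\|_{L^2}^2+2\langle\LL u-qu,g\rangle}{\|u\|_{L^2}^2}-Cq\ge-Cq,\\
\frac{\mathrm d}{\mathrm dt}\log\|u\|_{L^2}\ge\frac q2-C .
\end{gather*}
Since $u(T)$ is bounded, integration over $[0,T]$ gives
\begin{equation}\label{eq:dirichlet}
\|u'(0)\|_{L^2}^2\le C\|u(0)\|_{L^2}^2\big(1+\big|\log\|u(0)\|_{L^2}\big|\big).
\end{equation}
By density, \eqref{eq:dirichlet} holds for the normalized parametrizations of any two curves in $U'$.

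Apply it to $\gamma_*$ and $\gamma_*+a_N\sin(2\pi Ns)e_1$, where $a_N=\exp(-N^{3/2})$. These curves converge to $\gamma_*$ in $X$ as $N\to\infty$. An integration by parts shows that the two arclength functions differ by $O(a_N)$. The unit tangents differ by $2\pi Na_N\cos(2\pi Ns)Pe_1/|\gamma_*'|+O(N^2a_N^2)$, and $Pe_1\not\equiv0$ on a closed curve. Thus $\|u(0)\|_{L^2}\le Ca_N$ and $\|u'(0)\|_{L^2}\ge cNa_N$. Now \eqref{eq:dirichlet} gives $N^2\le CN^{3/2}$, a contradiction.
\end{proof}

\subsection{$H^1$-type dissipation}\label{sec:H1}

We now let $\eps\to0$ along a sequence, with $0<\delta\to0$ and $\delta\ell^2\to d\in[0,\infty]$. We exclude the case $E=\frac12$, $d=0$, and put
\[
T_c:=\frac{\alpha d}{\frac12-E}\quad\text{if }E<\tfrac12,\qquad T_c:=\infty\quad\text{if }E\ge\tfrac12 .
\]

\begin{theorem}\label{thm:H1}
Let $\gamma_0\in C^{2,\alpha}$ be embedded in $\Omega$.
\begin{enumerate}
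\item Let $0<T<\min(T_*,T_c)$ and $0<a<a'<\alpha(1-T/T_c)$. For small $\eps$ the solution of \eqref{eq:flow} exists on $[0,T]$, and
\[
\sup_{t\le T}\|\gamma(t)-\bar\gamma(t)\|_{C^{2,a}}\le C\big(|\log\eps|^{-1}+\delta^{(a'-a)/2}\big).
\]
\item Let $T>T_c$, and suppose that the curvature of $\gamma_0$ satisfies $\omega(r)\ge cr^\alpha$ for small $r$. Then there is no subsequence along which the normalized solutions exist on $[0,T]$ and converge in $C^0([0,T];C^2)$ to a family of embedded curves in $\Omega$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) holds, for instance, if $H$ has a cusp of the form $|s|^\alpha$ at one point. Both parts rest on the same differential inequality. For a normalized solution, set
\begin{gather*}
x_j:=\|\Delta_jH\|,\qquad\mu_j:=\frac{\xi_j^2}{L^2+\delta\xi_j^2},\qquad M_j:=M(\eps\xi_j/L),\\
\lambda_j:=\frac{\mu_j}{\ell}\Big(M_j+E-\frac12\Big),\qquad v:=\omega(\sqrt\delta).
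\end{gather*}
Fix $0<a_0<a_1<1$. A \emph{weight} is a positive sequence $(W_j)_{j\ge0}$ such that $\xi_j^{-a_0}W_j$ is non-decreasing and $\xi_j^{-a_1}W_j$ is non-increasing. Given a weight, let $Z:=\sup_jW_jx_j$. By \eqref{eq:LP}, and by \eqref{eq:omega} with $r=1$,
\begin{equation}\label{eq:weight}
\omega(1/\xi_j)\le CZ/W_j,\qquad Z/W_j\ge c\,\xi_j^{-a_1}.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $0<\delta\le1$ and let $\eps$ be small. The solution of \eqref{eq:flow} can be continued in $C^{2,\alpha}$ as long as $\gamma(t)\in\K$. During this time the $x_j$ are Lipschitz, and for almost every $t$ and every weight,
\begin{equation}\label{eq:ode}
|\dot x_j+\lambda_jx_j|\le C_0\theta\,\frac{\mu_j}{\ell}(1+M_j)\,x_j+C_1\pi_j\frac{Z}{W_j}.
\end{equation}
Here
\[
\pi_j:=1+v\sqrt{\mu_j}+\big(\eps^{3/4}+\xi_j^{-\beta}\big)\mu_j,\qquad\beta:=\frac{1-a_1}4 .
\]
The constant $C_0$ does not depend on $\theta,a_0,a_1$, while $C_1$ may.
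\end{lemma}

\begin{proof}
{\bf Step 1. The velocity.} The operator $(1-\delta\partial^2)^{-1}$ is convolution with the kernel $\frac{L}{2\sqrt\delta}e^{-L|\sigma|/\sqrt\delta}$ on $\R$. Since $\|G\|\le C$ and $\omega_G\le C\omega$,
\[
\|V\|\le C,\qquad\|\partial V\|\le Cv\delta^{-1/2},\qquad\|\partial^2V\|\le C\delta^{-1}.
\]
Let $q:=\tau\cdot\partial V$ be the stretching rate. The kernel $J$ of $\partial(1-\delta\partial^2)^{-1}$ satisfies $\int|\sigma J(\sigma)|\dd\sigma\le C$. As $G\perp\tau$,
\[
|q(s)|=\Big|\int_\R J(\sigma)\big(\tau(s)-\tau(s-\sigma)\big)\cdot G(s-\sigma)\dd\sigma\Big|\le C .
\]
From $\delta\partial^2V=V-G$ we also get
\begin{equation}\label{eq:q}
\partial q=H\cdot\partial V+\delta^{-1}\tau\cdot V,\qquad|\partial(\tau\cdot V)|=|q+H\cdot V|\le C .
\end{equation}

{\bf Step 2. Continuation.} Write $\Gamma(t,x)=\gamma(t,\psi(t,x))$, so that $\psi'=|\Gamma'|/L$ and $\partial_t\log|\Gamma'|=q\circ\psi$. By Step 1, $\log|\Gamma'|$ stays bounded in $C^1$ on bounded time intervals, with a bound depending on $\delta$. So $\Gamma$ stays bounded in $C^2$, and
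\[
\|\partial_t\Gamma\|_{C^{2,\alpha}}=\|V\circ\psi\|_{C^{2,\alpha}}\le C_\delta\big(\|H\|_{C^{0,\alpha}}+\|\psi\|_{C^{2,\alpha}}\big)\le C_\delta\|\Gamma\|_{C^{2,\alpha}}.
\]
Gr\"onwall's lemma gives the first claim.

{\bf Step 3. The curvature.} Let $z:=\partial_t\psi\circ\psi^{-1}$. Then $z'=q-\dot L/L$ is bounded, because $\dot L/L$ is the mean of $q$. The material derivative $D_t=\partial_t+z\partial_s$ satisfies $D_t\partial=\partial D_t-q\partial$ and $D_t\tau=\partial V-q\tau$. Hence, in the sense of distributions,
\[
\partial_tH+zH'=\partial^2V-Y,\qquad Y:=\partial(q\tau)+qH .
\]
By Theorem \ref{thm:force}, $\partial^2V=-\lambda(D)H-\ell^{-1}\mu(D)\rho$, where $\lambda$ and $\mu$ are the symbols whose values at $\xi_j$ are $\lambda_j$ and $\mu_j$. We apply $\Delta_j$ and write the result as
\[
(\partial_t+z\partial_s+\lambda_j)\Delta_jH=g_j .
\]
Integration along the characteristics $t\mapsto\psi(t,x)$ gives $|\dot x_j+\lambda_jx_j|\le\|g_j\|$ almost everywhere.

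It remains to estimate $g_j$. Put $\omega_j:=\omega(1/\xi_j)$. By Lemma \ref{lem:blocks}(a) and \eqref{eq:M}, replacing $\lambda(D)$ by $\lambda_j$ costs the first term on the right of \eqref{eq:ode}. The commutator with $z\partial_s$ is at most $C\omega_j$. By \eqref{eq:rho}, the term containing $\rho$ is at most $C\mu_j(\xi_j^{-1/4}\omega_j^{3/4}+\eps^{3/4}\omega_j)$.

If $\delta\xi_j^2\le1$, then $\|\Delta_jY\|\le C\xi_j\le C\mu_j/\xi_j$, since $q$ is bounded. If $\delta\xi_j^2>1$, then $\mu_j\ge c/\delta$. Step 1 applied to $Y=(\partial q)\tau+2qH$ gives $\omega_Y(r)\le C(v\delta^{-1/2}\omega(r)+r/\delta)$. In both cases
\[
\|\Delta_jY\|\le C\big(v\sqrt{\mu_j}\,\omega_j+\mu_j/\xi_j\big).
\]
By \eqref{eq:weight}, both $\xi_j^{-1}$ and $\xi_j^{-1/4}\omega_j^{3/4}$ are at most $C\xi_j^{-\beta}Z/W_j$. This proves \eqref{eq:ode}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\gamma(t)\in\K$ on $[0,T]$. Let $\Lambda,\eta\ge0$ with $a_0\le\alpha-\eta T$ and $\alpha\le a_1$. Suppose that, for all $j$ and $t$,
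\begin{equation}\label{eq:D}
D_j:=\Lambda+\eta\log\xi_j+\lambda_j-C_0\theta\,\frac{\mu_j}{\ell}(1+M_j)\ge2C_1\pi_j .
\end{equation}
Then $x_j(t)\le Ce^{\Lambda t}\xi_j^{\eta t-\alpha}$, where $C$ depends only on $\gamma_0$ and $\theta$.
\end{lemma}

\begin{proof}
Take $W_j=e^{-\Lambda t}\xi_j^{\alpha-\eta t}$ and $y_j=W_jx_j$. The number $Z^*:=\sup_{j,t}y_j(t)$ is finite, because the solution is bounded in $C^{2,\alpha}$. By \eqref{eq:ode}, $\dot y_j\le-D_j(y_j-Z^*/2)$. Hence $y_j\le\max(y_j(0),Z^*/2)$, and so $Z^*=\sup_jy_j(0)$.
\end{proof}

We record how \eqref{eq:D} will be checked. Let $C_0\theta\le\frac12$ and $0<\varsigma<1$.

\emph{Low frequencies.} If $\xi_j\le\eps^{\varsigma-1}$, then $M_j\ge\varsigma\ell-C$, so $D_j\ge\Lambda+\varsigma\mu_j/4$ for small $\eps$. Since $\xi_j^{-\beta}\le C\mu_j^{-\beta/2}$, condition \eqref{eq:D} holds for these $j$ once $\Lambda$ exceeds a constant independent of $\eps$ and $\delta$.

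\emph{High frequencies.} Suppose that $v\to0$ uniformly in $t$. Since $M_j>0$ and $2\sqrt{\mu_j}\le\ell+\mu_j/\ell$, we have, uniformly for $\xi_j\ge\eps^{\varsigma-1}$,
\begin{equation}\label{eq:high}
D_j\ge\Lambda+(1-\varsigma)\eta\ell+\Big(E-\frac12-C_0\theta\Big)\frac{\mu_j}{\ell},\qquad\pi_j=o\Big(\ell+\frac{\mu_j}{\ell}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:H1}{\rm(1)}]
Choose $K$ and $r_0>0$ such that every constant speed curve within $C^{2,a}$-distance $r_0$ of some $\bar\gamma(t)$, $t\le T$, lies in $\K$. We work on the maximal subinterval of $[0,T]$ on which $\|\gamma(t)-\bar\gamma(t)\|_{C^{2,a}}\le r_0$. There $v\le C\delta^{a/2}\to0$.

{\bf Step 1. Uniform regularity.} Take $a_0=a'$, $a_1=\alpha$ and $\eta=(\alpha-a')/T$. If $E>\frac12$, choose $C_0\theta<E-\frac12$ and $\varsigma=\frac12$. If $E\le\frac12$, then $d>0$ and $\eta>(\frac12-E)/d$. In this case choose $\theta$ and $\varsigma$ with
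\[
(1-\varsigma)\eta>\big(\tfrac12-E+C_0\theta\big)/d,
\]
and note that $\mu_j/\ell\le1/(\delta\ell)=(1/d+o(1))\ell$. In both cases \eqref{eq:high} gives $D_j\ge c(\ell+\mu_j/\ell)$ at high frequencies. So \eqref{eq:D} holds with a fixed $\Lambda$, and Lemma \ref{lem:upper} bounds $\gamma(t)$ in $C^{2,a'}$, uniformly in $\eps$.

{\bf Step 2. Stability.} We have
\[
V-H=(1-\delta\partial^2)^{-1}(G-H)+\big((1-\delta\partial^2)^{-1}-1\big)H .
\]
The last term is $O(\delta^{a'/2})$ in $L^\infty$ and bounded in $C^{0,a'}$. By interpolation and Corollary \ref{cor:remainder},
\[
\|V-H\|_{C^{0,a}}\le C\varrho,\qquad\varrho:=\ell^{-1}+\delta^{(a'-a)/2}.
\]
Let $\bar L(t)$ be the length of $\bar\gamma(t)$. By \eqref{eq:gauge}, the difference $u=\gamma-\bar\gamma$ solves
\[
\partial_tu-\bar L^{-2}u''=g,\qquad u(0)=0,\qquad\|g\|_{C^{0,a}}\le C(\|u\|_{C^2}+\varrho).
\]
Indeed, $g$ consists of $(L^{-2}-\bar L^{-2})\gamma''$, of $P(V-H)$, and of the difference of the tangential terms, in which $\partial_s^{-1}$ gains a derivative. The heat kernel bounds give
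\[
\|u(t)\|_{C^2}\le C\int_0^t(t-t')^{a/2-1}\|g(t')\|_{C^{0,a}}\dd t' .
\]
The singular Gr\"onwall lemma yields $\|u\|_{C^2}\le C\varrho$. By the Schauder estimate for the heat equation, $\|u(t)\|_{C^{2,a}}\le C\sup_{t'}\|g(t')\|_{C^{0,a}}\le C\varrho$. This is less than $r_0$ for small $\eps$. By Lemma \ref{lem:ode}, the subinterval is all of $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H1}{\rm(2)}]
Here $E<\frac12$ and $d<\infty$. Suppose that such a subsequence exists. Then all its curves lie in one set $\K$. Their curvatures are equicontinuous, so $v\to0$ uniformly in $t$.

Choose $0<\varsigma<1-\alpha$ with $(\alpha+\varsigma)(1+\varsigma)d<(\frac12-E)T$. Put $a_0=\alpha\varsigma/8$ and fix $a_1\in(\alpha,1)$. Then take $\theta$ so small that $C_0\theta\le\frac12$ and
\[
\vartheta:=\frac{2C_0\theta}{\frac12-E}<\frac{\varsigma(a_1-\alpha)}4 .
\]
Define
\[
\Lambda_*:=\frac{\frac12-E}{\delta\ell},\qquad N_0:=\frac1{\eps\delta},\qquad N:=N_0^{1+\varsigma},\qquad t_1:=\frac{(\alpha+\varsigma)\log N}{\Lambda_*}.
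\]
Since $\delta\ell(\ell+|\log\delta|)\to d$, we have $t_1<T$ for small $\eps$. Also $e^{\Lambda_*t_1}=N^{\alpha+\varsigma}\le N$.

{\bf Step 1. Upper bound.} We have $\Lambda_*\ge c(\ell+\mu_j/\ell)$ for all $j$. Take $\eta=0$ and $\Lambda=(1+\vartheta)\Lambda_*$. At high frequencies, \eqref{eq:high} gives $D_j\ge\vartheta\Lambda_*/2$ and $\pi_j=o(\Lambda_*)$. So Lemma \ref{lem:upper} applies, and
\begin{equation}\label{eq:up}
x_j(t)\le C\xi_j^{-\alpha}e^{(1+\vartheta)\Lambda_*t}.
\end{equation}

{\bf Step 2. Lower bound.} Now use the weight $W_j:=\min\{(\xi_j/N)^{a_0},(\xi_j/N)^{a_1}\}$. By \eqref{eq:weight} and the hypothesis on $\gamma_0$, we have $Z(0)\ge cN^{-\alpha}$. By \eqref{eq:up}, only finitely many $j$ compete for the supremum $Z$ on $[0,t_1]$, so $Z$ is Lipschitz. For $\xi_j<N_0$ and $t\le t_1$, \eqref{eq:up} also gives
\[
W_jx_j\le CN_0^{4\vartheta-\varsigma(a_1-\alpha)}N^{-\alpha}e^{(1-\vartheta)\Lambda_*t}=o(1)\,Z(0)\,e^{(1-\vartheta)\Lambda_*t}.
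\]
As long as $Z(t)\ge\frac12Z(0)e^{(1-\vartheta)\Lambda_*t}$, the supremum is therefore attained at some $\xi_j\ge N_0$. For such $j$ we have $M_j=o(1)$ and $\delta\mu_j=1-o(1)$, hence $\lambda_j=-(1+o(1))\Lambda_*$. Then \eqref{eq:ode} yields $\dot Z\ge(1-\vartheta)\Lambda_*Z$ almost everywhere. By continuity this persists up to $t_1$, and
\[
Z(t_1)\ge cN^{-\alpha+(1-\vartheta)(\alpha+\varsigma)}\ge cN^{\varsigma/2}.
\]
On the other hand, $\|H\|\le C$ and \eqref{eq:up} give
\[
x_j(t_1)\le C\min(1,N^2\xi_j^{-\alpha})\le CN^{2a_0/\alpha}\xi_j^{-a_0}.
\]
Thus $Z(t_1)\le CN^{\varsigma/4}$. Since $N\to\infty$, this is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:L2}{\rm(1)}]
Fix $a<a'<\alpha$. For $E>\frac12$, the proof of Theorem \ref{thm:H1}(1) used no relation between $\eps$ and $\delta$. Its bounds therefore hold whenever both are small. Fix $\eps$ and let $\delta\to0$. The solutions are bounded in $C^{2,a'}$, and their time derivatives are bounded by \eqref{eq:gauge}. So a subsequence converges in $C^0([0,T];C^{2,a})$. By Remark \ref{rem:structure}, the velocities $V$ converge uniformly to the force $G$ of the limit. The limit thus solves \eqref{eq:gauge} with $V=G$, and it is within $C/\ell$ of $\bar\gamma$ in $C^{2,a}$.
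\end{proof}

\section{Discussion of Results}\label{sec:discussion}

The threshold $|b|^2/8\pi$ has a simple heuristic meaning. The tube has volume $\pi\eps^2L$, and the energy density on its boundary is about $|b|^2/(8\pi^2\eps^2)$. Oscillations much shorter than $\eps$ hardly change the field outside the tube, but they lengthen the curve. Each unit of added length then removes the energy $|b|^2/8\pi$, and a core energy must outweigh this gain. Several questions are not settled here.

\begin{itemize}
\item Theorem \ref{thm:L2} concerns a prescribed initial curve. For $\delta=E=0$, we do not know whether analytic data $\gamma_0^\eps\to\gamma_0$ can be selected so that solutions exist on a common time interval.
\item The case $E=|b|^2/8\pi$ with $\delta>0$ and $\delta|\log\eps|^2\to0$ is not covered. Lemma \ref{lem:A} suggests that the critical size of $\delta$ is then governed by a power of $\eps$.
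\item The time $T_c$ is sharp in the class $C^{2,\alpha}$ with $\alpha<1$. We have not determined the corresponding time for smoother data.
\item We have treated only simplified elasticity. In isotropic elasticity we expect the critical core energy to depend on the angle between $b$ and $\tau$.
\end{itemize}

\appendix

\section{Estimates for narrow frequency blocks}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
(a) Let $\tilde\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. On the range of $\Delta_j$, the operator $m(D)-m(\xi_j)$ has the symbol
\[
\big(m(\xi)-m(\xi_j)\big)\,\tilde\chi\big(\theta^{-1}\log(|\xi|/\xi_j)\big).
\]
Consider its part on $\xi>0$, and substitute $\xi=\xi_j(1+\theta y)$. The resulting function of $y$ is supported in a fixed interval and has $C^1$-norm at most $C\theta m_0$. Its inverse Fourier transform therefore has $L^1(\R)$-norm at most $C\theta m_0$. This norm is invariant under affine changes of the frequency variable. The part on $\xi<0$ is treated in the same way.

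(b) The operator $\Delta_j$ is convolution with $\varphi_j=\xi_j\varphi(\xi_j\,\cdot)$ for a Schwartz function $\varphi$ depending on $\theta$. At a point $s$, the commutator equals
\[
-\int_\R\partial_\sigma\big[\varphi_j(s-\sigma)\big(z(\sigma)-z(s)\big)\big]\,\big(u(\sigma)-u(s)\big)\dd\sigma .
\]
The claim follows from $|u(\sigma)-u(s)|\le(1+\xi_j|\sigma-s|)\,\omega_u(1/\xi_j)$.
\end{proof}

\end{document}
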